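# Yaglom limits for Markov processes with unbounded jumps in a half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study killed Markov processes in a half-line which may jump in both directions and need not be homogeneous in space, even asymptotically. Under uniform local minorisation and Harnack conditions, and with downward displacements that are merely tight, we prove that a Yaglom limit exists if and only if the lifetime has an exponential moment. We also find all quasi-stationary distributions and the exact domain of attraction of each. The proofs use neither a spectral gap nor $R$-positivity.

## 1. Introduction

Let $V$ be a Markov process on a Borel set $E\subset(0,\infty)$, sent to a cemetery state $\partial$ at time $\zeta$. Its semigroup
$$Q_tf(x)=\mathbb E_x[f(V_t);\,t<\zeta]$$
is assumed jointly measurable in $(t,x)$. For an initial distribution $\mu$, write
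$$\mu_t=\mathbb P_\mu(V_t\in\cdot\mid \zeta>t).$$
A probability measure $\nu$ is *quasi-stationary with rate* $\lambda$ if $\nu Q_t=e^{-\lambda t}\nu$ for all $t$. We say that $\nu$ *attracts* $\mu$ if $\mu_t\to\nu$ in total variation. If $\nu$ attracts every point mass, it is the *Yaglom limit*.

The general tools for finding such limits are $R$-theory [20] and Lyapunov criteria [3]. They apply when the conditioned process keeps returning to a compact set. Samanta and Watson [18] use them for refracted Lévy processes, assuming that the decay rate is strictly smaller than the decay rate of the Lévy process that governs high levels.

In a half-line, hypotheses of this kind often fail; Brownian motion with negative drift is an example. There is then typically a continuum of quasi-stationary distributions, and the Yaglom limit is expected to exist and to be the one with the largest rate. Existing proofs rely on special structure, such as spatial homogeneity, reversibility or bounded jumps. Our goal is a proof which needs none of these.

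For $\theta\ge0$, define
$$G_\theta=\int_0^\infty e^{\theta t}Q_t\,dt,\qquad \phi_\theta(x)=G_\theta1(x)=\int_0^\infty e^{\theta t}\,\mathbb P_x(\zeta>t)\,dt .$$
All points are taken in $E$, and all intervals are intersected with $E$. We make three assumptions.

**(B)** $\displaystyle\lim_{c\downarrow0}\ \sup_x\int_0^1Q_t(x,(0,c))\,dt=0$.

**(D)** For all $c\in(0,1)$ and $L\ge1$ there exist $T>0$, $\epsilon\in(0,1)$ and probability measures $\beta_n$ on $[n,n+1]$, $n=1,2,\dots$, such that
$$Q_t(x,\cdot)\ge\epsilon\beta_n\qquad\text{whenever } x\ge c,\ |x-n|\le L,\ t\in[T,T+1].$$

**(H)** For all $c,L,\Lambda>0$ there exists $C$ such that
$$\phi_\theta(y)\le C\phi_\theta(x)\qquad\text{whenever } x\ge c,\ |x-y|\le L,\ 0\le\theta\le\Lambda .$$

Assumption (B) says that the process does not linger at the boundary, and it is void when $E=\{1,2,\dots\}$. Assumptions (D) and (H) are versions of the local Dobrushin and Harnack conditions of [3, 18], made uniform in the location. In particular, (H) follows from the bound $\mathbb P_y(\zeta>t)\le C\,\mathbb P_x(\zeta>t)$ for the same $x,y$. No Lyapunov condition is imposed.

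Two rates appear in the result. The first is the *decay rate*
$$\lambda_0=\sup\{\theta\ge0:\mathbb E_xe^{\theta\zeta}<\infty\},$$
which by (H) does not depend on $x$. The second is the *loss rate at infinity* $\kappa\in[0,\infty]$, defined by
$$e^{-\kappa}=\lim_{L\to\infty}\ \inf_{x>L}Q_1(x,[x-L,\infty)).$$
It measures how often, at high levels, the process is killed or falls by an unbounded amount. If killing disappears at infinity and the downward displacements are tight, then $\kappa=0$.

**Theorem 1.1.** *Assume (B), (D) and (H).*

*(i) Let $\lambda>\kappa$. A quasi-stationary distribution with rate $\lambda$ exists if and only if $\lambda\le\lambda_0$. It is then unique, and is given by the total variation limit*
$$\nu_\lambda=\lim_{x\to\infty,\ \theta\uparrow\lambda}\frac{G_\theta(x,\cdot)}{\phi_\theta(x)} .$$

*(ii) Let $\kappa<\lambda\le\lambda_0$. Then $\nu_\lambda$ attracts an initial distribution $\mu$ if and only if*
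$$\lim_{t\to\infty}\frac1t\log\mathbb P_\mu(\zeta>t)=-\lambda. \tag{1.1}$$

*(iii) If $\lambda_0>\kappa$, then $\nu_{\lambda_0}$ is the Yaglom limit. It attracts exactly those $\mu$ for which $\mathbb E_\mu e^{\theta\zeta}<\infty$ for every $\theta<\lambda_0$. These include all $\mu$ with bounded support.*

*(iv) If $\lambda_0=\kappa=0$ and $\mathbb P_x(\zeta<\infty)>0$ for all $x$, then $\mu_t((0,M])\to0$ for every $\mu$ and every $M$.*

When $\kappa=0$, the picture is therefore complete. Either $\lambda_0=0$ and all conditioned mass escapes to infinity, or there is a Yaglom limit and the quasi-stationary distributions are exactly the $\nu_\lambda$ with $0<\lambda\le\lambda_0$. The restriction $\lambda>\kappa$ cannot be removed: we show in Proposition 5.1 that uniqueness may fail at any smaller positive rate.

Here are two concrete classes. In both, $V$ jumps from $x$ to $x+z$ at rate $\Pi(x,dz)$, is killed at rate $\mathtt k(x)$, and is also killed on leaving $(0,\infty)$.

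**Corollary 1.2.** *Suppose that $\mathtt k(x)+\Pi(x,\mathbb R)$ is bounded and that one of the following holds.*

*(a) $V$ is a Markov chain on $\{1,2,\dots\}$, and $\Pi(x,\{1\})$ and $\Pi(x,\{-1\})$ are bounded away from zero.*

*(b) Between jumps, $V$ is a diffusion with generator $\frac12\sigma^2f''+vf'$, where $\sigma$, $1/\sigma$ and $v$ are bounded and measurable.*

*Then Theorem 1.1 applies, and*
$$\kappa\le\kappa^*:=\lim_{L\to\infty}\ \sup_{x>L}\big[\mathtt k(x)+\Pi(x,(-\infty,-L))\big].$$
*In particular, if $\kappa^*=0$, the following are equivalent: a Yaglom limit exists; a quasi-stationary distribution exists; $\zeta$ has an exponential moment.*

The coefficients here need not converge or be periodic, and no moment or regularity of the jumps is assumed. In the appendix we also check the assumptions for the refracted processes of [18].

The closest earlier result is that of Kesten [11]. He considers uniformly irreducible and uniformly aperiodic chains on the positive integers whose jumps across each of infinitely many levels are bounded. He proves uniqueness of invariant measures and a strong ratio limit theorem, and deduces Yaglom limits. He also shows by example that some restrictions of this kind are needed. For chains that take a long time to be killed from high states, Ferrari, Kesten, Martínez and Picco [4] proved that a quasi-stationary distribution exists exactly when $\zeta$ has an exponential moment. Their theorem gives neither uniqueness nor convergence.

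Other work outside the $R$-positive case exploits particular models. Van Doorn [21] treats birth–death processes, and Steinsaltz and Evans [19] and Kolb and Steinsaltz [13] treat diffusions with killing. The dichotomy between convergence and escape, and the comparison of $\lambda_0$ with the killing rate at infinity, come from the latter two papers. Iglehart [8] and Kyprianou and Palmowski [14] treat classes of random walks and Lévy processes, and Ferrari and Rolla [5] treat chains with a monotonicity property. Noba and Yamato [16] describe the quasi-stationary distributions of processes without negative jumps through scale functions. Domains of attraction are studied in [15] for Brownian motion with drift and in [17] for nearest-neighbour walks. Groisman and Jonckheere [7] record the general selection of the distribution with the largest rate as an open conjecture.

Theorem 1.1 settles this selection problem for uniformly elliptic processes in a half-line. To our knowledge it is new already for the chains in Corollary 1.2(a). Unlike [13, 21], it does not cover unbounded coefficients. Unlike [11], it says nothing about ratios in the starting point, and it gives no rate of convergence.

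The new ingredient is a uniqueness argument. When paths are weighted by $e^{\theta\zeta}$ with $\theta>\kappa$, a long downward jump wastes the time that a gradual descent would have earned. Weighted paths therefore pass through any given window with probability bounded below, whatever the tails of the jumps. For convergence, we adapt the classical idea of obtaining ratio limits from uniform aperiodicity [6, 11, 12], using Nummelin splitting in place of lazy steps.

In Section 2 we prove a minorisation for the normalised resolvent. In Section 3 we deduce that nearly quasi-stationary measures with the same rate are close to each other. Section 4 shows that $\mu_t$ is nearly quasi-stationary under (1.1). Section 5 completes the proof of Theorem 1.1 and gives the counterexample. The examples are verified in the appendix.

## 2. Resolvents and downward passage

Assumptions (B), (D) and (H) are in force until the end of the proof of Theorem 1.1. We write $\|\cdot\|$ for the total variation norm, $\mu f=\int f\,d\mu$, and $f(\partial)=0$. For $\theta>0$ we have $\mathbb E_xe^{\theta\zeta}=1+\theta\phi_\theta(x)$.

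By (H), $\phi_\theta$ is bounded on bounded sets when $\theta<\lambda_0$. By (D), $\beta_1Q_{kT}1\ge\epsilon^k$. Hence $\lambda_0<\infty$, and $\mathbb P_x(\zeta>t)>0$ for all $x$ and $t$.

**Lemma 2.1.** *Let $0\le\theta\le\lambda$, and let $\beta$ be a probability measure with $\beta\phi_\theta<\infty$. Then $\eta=\beta G_\theta/\beta\phi_\theta$ satisfies*
$$\|\eta Q_s-e^{-\lambda s}\eta\|\le s\Big(\lambda-\theta+\frac1{\beta\phi_\theta}\Big),\qquad s>0 .$$

*Proof.* Use the identity $G_\theta Q_s=e^{-\theta s}\big(G_\theta-\int_0^se^{\theta t}Q_t\,dt\big)$ and the bound $e^{-\theta s}-e^{-\lambda s}\le s(\lambda-\theta)$. ∎

For the rest of this section and the next, fix $\lambda>\kappa$ and $\theta_0\in(\kappa,\lambda)$. Choose $\varrho\in(e^{-\theta_0},e^{-\kappa})$, and then $L\ge1$, so that
$$Q_1(x,[x-L,\infty))\ge\varrho,\qquad x>L. \tag{2.1}$$
Using (B), choose $c\in(0,1)$ so that
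$$\sup_x\int_0^1Q_t(x,(0,c))\,dt<\tfrac14e^{-\lambda}. \tag{2.2}$$
Let $T$, $\epsilon$ and $\beta_n$ be given by (D) for this $c$ and $L$. Call $\theta$ *admissible* if $\theta_0\le\theta\le\lambda$ and $\theta<\lambda_0$. For admissible $\theta$, set
$$\eta_{N,\theta}=\frac{\beta_NG_\theta}{\beta_N\phi_\theta},\qquad N=1,2,\dots$$

The next lemma is the only place where we compare long jumps with gradual descents.

**Lemma 2.2.** *Let $\theta$ be admissible, $N\ge1$ an integer and $y\ge N$. Let $\tau$ be the first integer $k\ge0$ with $V_k\notin(N+L,\infty)$, and put*
$$a=\mathbb E_y\sum_{k<\tau}e^{\theta k},\qquad g=\mathbb E_y\big[e^{\theta\tau};\,V_\tau\in[N,N+L]\big].$$
*Then $a<\infty$, $\ \mathbb E_ye^{\theta\tau}=1+(e^\theta-1)a$, and $g\ge1+(\varrho e^{\theta_0}-1)a$.*

*Proof.* Since $\tau\le\zeta+1$ and $\theta<\lambda_0$, we have $a<\infty$. The formula for $\mathbb E_ye^{\theta\tau}$ is a geometric sum.

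On $\{\tau>k\}$ we have $V_k>N+L$. By (2.1), the conditional probability that $V_{k+1}\notin[N,\infty)$ is then at most $1-\varrho$. Summing over $k$,
$$\mathbb E_y\big[e^{\theta\tau};\,V_\tau\notin[N,N+L]\big]\le e^\theta(1-\varrho)a .$$
Subtracting this from $\mathbb E_ye^{\theta\tau}$ gives $g\ge1+(\varrho e^\theta-1)a$. ∎

**Proposition 2.3.** *There is a constant $C_0\ge1$ such that, for every admissible $\theta$ and every integer $N\ge1$:*

*(i) $G_\theta(y,\cdot)\ge\epsilon\,\beta_NG_\theta$ for $y\ge N$. When $N=1$, this holds for all $y\ge c$.*

*(ii) $\phi_\theta(z)\le C_0\,\beta_N\phi_\theta$ for $z\le N+L$.*

*(iii) $G_\theta(y,\cdot)\ge C_0^{-1}\phi_\theta(y)\,\eta_{N,\theta}$ for $y\ge N$.*

*Proof.* The constants below do not depend on $\theta$, $N$, $y$ or $z$.

(i) Since $G_\theta\ge Q_TG_\theta$, (D) gives the claim for $y\in[N,N+L]$, and also for $y\in[c,1]$ when $N=1$.

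For general $y\ge N$, put $U=\int_0^1e^{\theta t}Q_t\,dt$. Then $G_\theta=\sum_ke^{\theta k}Q_kU$. The strong Markov property of the chain $(V_k)$ at $\tau$ gives
$$G_\theta(y,\cdot)=\mathbb E_y\sum_{k<\tau}e^{\theta k}U(V_k,\cdot)+\mathbb E_y\big[e^{\theta\tau}G_\theta(V_\tau,\cdot)\big]. \tag{2.3}$$
Keeping only the event $V_\tau\in[N,N+L]$, we obtain
$$G_\theta(y,\cdot)\ge\epsilon g\,\beta_NG_\theta. \tag{2.4}$$
By Lemma 2.2, $g\ge1$.

(ii) Let $n=\min\{N,\max\{1,\lfloor z\rfloor\}\}$. Every point of $[n,n+1]$ is within $L+1$ of $z$, so (H) gives $\phi_\theta(z)\le C\beta_n\phi_\theta$. The measure $\beta_N$ is carried by $[n,\infty)$. Hence (i), with $n$ in place of $N$, gives $\beta_N\phi_\theta\ge\epsilon\beta_n\phi_\theta$.

(iii) Take total masses in (2.3). By (ii) and Lemma 2.2,
$$\phi_\theta(y)\le e^\lambda a+(1+e^\lambda a)\,C\epsilon^{-1}\beta_N\phi_\theta .$$
By (D), $\beta_N\phi_\theta\ge\epsilon T$. Since $\varrho e^{\theta_0}>1$, Lemma 2.2 also gives $1+a\le C'g$. Therefore $\phi_\theta(y)\le C''g\,\beta_N\phi_\theta$. Combining this with (2.4) proves the claim. ∎

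## 3. Quasi-stationary distributions

We prove uniqueness in a stable form, so that it can later be applied to the laws $\mu_t$.

**Definition 3.1.** A sequence $(\pi_n)$ of probability measures on $E$ is *asymptotically $\lambda$-invariant* if $\|\pi_nQ_s-e^{-\lambda s}\pi_n\|\to0$ for every $s>0$.

For such a sequence, bounded convergence gives, for all $t$ and $\theta$,
$$\Big\|\int_0^te^{\theta s}\pi_nQ_s\,ds-\pi_n\int_0^te^{(\theta-\lambda)s}\,ds\Big\|\to0. \tag{3.1}$$

**Lemma 3.2.** *If $(\pi_n)$ is asymptotically $\lambda$-invariant, then*
$$\limsup_n\pi_n((0,c))<\tfrac14,\qquad \lim_{M\to\infty}\limsup_n\pi_n((M,\infty))=0,\qquad \lambda\le\lambda_0 .$$

*Proof.* The first claim follows from (2.2) and from (3.1) with $\theta=0$ and $t=1$.

By (2.1),
$$\varrho\,\pi_n((M+L,\infty))\le\pi_nQ_1((M,\infty))=e^{-\lambda}\pi_n((M,\infty))+o(1).$$
Since $e^{-\lambda}<\varrho$, iteration gives the second claim.

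Now choose $M\ge1$ with $\pi_n([c,M])\ge\frac12$ for large $n$. Apply (D) with $M$ in place of $L$. This gives $T'$, $\epsilon'$ and $\beta_1'$ such that $\pi_nQ_{T'}\ge\frac12\epsilon'\beta_1'$. Thus
$$\tfrac12\epsilon'\,\beta_1'Q_t1\le\lim_n\pi_nQ_{T'+t}1\le e^{-\lambda t}.$$
Hence $\beta'_1\phi_\theta<\infty$ for all $\theta<\lambda$, and so $\lambda\le\lambda_0$. ∎

**Lemma 3.3.** *Let $\alpha=\epsilon/(8C_0)$. For any two asymptotically $\lambda$-invariant sequences $(\pi_n)$ and $(\pi_n')$, there is a third, $(\eta_n)$, such that*
$$\|(\alpha\eta_n-\pi_n)^+\|+\|(\alpha\eta_n-\pi_n')^+\|\to0 .$$

*Proof.* Fix $\theta\in[\theta_0,\lambda)$, which is admissible by Lemma 3.2, and let $\gamma=\lambda-\theta$.

*Step 1: truncation.* Choose $t_1$ with $e^{-\gamma t_1}<\frac18$. Then choose $M$ so large that, for all large $n$,
$$\pi_n([c,M])\ge\tfrac12\quad\text{and}\quad\gamma t_1e^{\theta t_1}\pi_n((M,\infty))\le\tfrac18 .$$
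Let $\bar\pi_n$ be the restriction of $\pi_n$ to $(0,M]$. By (3.1) at $t=t_1$, for large $n$,
$$\gamma\,\bar\pi_n\phi_\theta\ge\tfrac12. \tag{3.2}$$
Again by (3.1), for any $t_2$ and any $\theta'\in(\theta,\lambda)$,
$$\limsup_n\|(\gamma\bar\pi_nG_\theta-\pi_n)^+\|\le\gamma\sup_{x\le M}\int_{t_2}^\infty e^{\theta t}Q_t1(x)\,dt\le\gamma e^{-(\theta'-\theta)t_2}\sup_{x\le M}\phi_{\theta'}(x).$$
The last supremum is finite. Letting $t_2\to\infty$,
$$\|(\gamma\bar\pi_nG_\theta-\pi_n)^+\|\to0. \tag{3.3}$$

*Step 2: choice of a level.* Put $w_n(dy)=\gamma\phi_\theta(y)\bar\pi_n(dy)$. By (3.2), for large $n$ there is a smallest integer $N_n\ge1$ with $w_n((0,N_n+1))\ge\frac14$. By Proposition 2.3(ii),
$$\gamma\,\beta_{N_n}\phi_\theta\ge\frac1{4C_0}. \tag{3.4}$$
We claim that
$$\gamma\bar\pi_nG_\theta\ge\alpha\,\eta_{N,\theta},\qquad 1\le N\le N_n. \tag{3.5}$$
If $N_n\ge2$, then (3.2) and the minimality of $N_n$ give $w_n([N_n,\infty))\ge\frac14$. In this case (3.5) follows from Proposition 2.3(iii). If $N_n=1$, then Proposition 2.3(i) and (3.4) give
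$$\gamma\bar\pi_nG_\theta\ge\tfrac12\gamma\epsilon\,\beta_1G_\theta\ge\alpha\,\eta_{1,\theta}.$$

*Step 3: a common component.* Define $N_n'$ from $(\pi_n')$ in the same way, and let $\eta_n^\theta=\eta_{N_n\wedge N_n',\theta}$. By (3.3) and (3.5),
$$\|(\alpha\eta_n^\theta-\pi_n)^+\|+\|(\alpha\eta_n^\theta-\pi_n')^+\|\to0. \tag{3.6}$$
Inequality (3.4) holds for both $N_n$ and $N_n'$, and hence for their minimum. Lemma 2.1 therefore gives, for all $s>0$,
$$\|\eta_n^\theta Q_s-e^{-\lambda s}\eta_n^\theta\|\le s(1+4C_0)(\lambda-\theta).$$
Take $\theta_j\uparrow\lambda$. Choose integers $n_1<n_2<\cdots$ such that, for $\theta=\theta_j$ and $n\ge n_j$, the left side of (3.6) is defined and is at most $1/j$. The sequence given by $\eta_n=\eta_n^{\theta_j}$ for $n_j\le n<n_{j+1}$ has the required properties. ∎

**Proposition 3.4.** *Let $\lambda>\kappa$. Every asymptotically $\lambda$-invariant sequence converges in total variation. The limit is the only quasi-stationary distribution with rate $\lambda$.*

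*Proof.* Let $\Delta\le2$ be the supremum of $\limsup_n\|\pi_n-\pi_n'\|$ over all pairs of asymptotically $\lambda$-invariant sequences.

Given such a pair, take $(\eta_n)$ from Lemma 3.3. Let $\tilde\pi_n$ be the measure $(\pi_n-\alpha\eta_n)^+$ normalised to have mass one. Then
$$\|\pi_n-\alpha\eta_n-(1-\alpha)\tilde\pi_n\|\to0,$$
so $(\tilde\pi_n)$ is asymptotically $\lambda$-invariant. Define $(\tilde\pi_n')$ in the same way. The terms $\alpha\eta_n$ cancel, and
$$\limsup_n\|\pi_n-\pi_n'\|=(1-\alpha)\limsup_n\|\tilde\pi_n-\tilde\pi_n'\|\le(1-\alpha)\Delta .$$
It follows that $\Delta=0$.

Applying this to two subsequences of one sequence shows that the sequence is Cauchy. Its limit is quasi-stationary with rate $\lambda$. Applying it to two constant sequences gives uniqueness. ∎

## 4. Decay rate and ratio limits

We now show that the conditional laws are asymptotically invariant. The choices made in (2.1) and (2.2) are no longer in force.

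We start with a lower bound on the survival probability. It is related to the comparison of local and global decay rates for chains in [9].

**Lemma 4.1.** *For every initial distribution $\mu$,*
$$\liminf_{t\to\infty}\frac1t\log\mathbb P_\mu(\zeta>t)\ge-\max\{\lambda_0,\kappa\}.$$

*Proof.* We may assume $\kappa<\infty$. Let $\theta'>\theta>\max\{\lambda_0,\kappa\}$. Choose $\varrho\in(e^{-\theta},e^{-\kappa})$. Then choose $L\ge1$ and $c\in(0,1)$ such that (2.1) holds, $\mu([c,L])>0$, and
$$r:=\frac{e^{-\theta}}\varrho+e^\theta\sup_x\int_0^1Q_t(x,(0,c))\,dt<1 .$$
Take $T$, $\epsilon$ and $\beta_1$ from (D), and put
$$m(t)=\beta_1Q_t1,\qquad u(t)=\beta_1Q_t([c,L]).$$
We have $\mathbb P_\mu(\zeta>t+T)\ge\epsilon\mu([c,L])m(t)$. It is therefore enough to prove that $\liminf_t e^{\theta't}m(t)>0$. Suppose that this lower limit is zero.

By (D), $\beta_1Q_{t+T}\ge\epsilon u(t)\beta_1$, and so $m(j(t+T))\ge(\epsilon u(t))^j$ for all $j$. As $m$ is non-increasing, our supposition forces
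$$u(t)\le\epsilon^{-1}e^{-\theta't},\qquad t\ge0 .$$

Let $a_k=e^{\theta k}\int_k^{k+1}m(t)\,dt$. This sequence is unbounded because $\theta>\lambda_0$, and its lower limit is zero by our supposition. Hence
$$a_k\ge\max\{1,a_{k-1},a_{k+1}\}\quad\text{for infinitely many }k. \tag{4.1}$$

Split $m(t)$ into the masses of $(0,c)$, $[c,L]$ and $(L,\infty)$. The integral of the first over $[k,k+1]$ is at most $m(k)\sup_x\int_0^1Q_t(x,(0,c))\,dt$, and $m(k)\le\int_{k-1}^km(t)\,dt$. The third is at most $m(t+1)/\varrho$, by (2.1). For $k$ as in (4.1), we obtain
$$a_k\le ra_k+\epsilon^{-1}e^{-(\theta'-\theta)k}.$$
This is impossible for large $k$, since $a_k\ge1$ and $r<1$. ∎

The next result turns logarithmic asymptotics into a ratio limit in total variation. It does not involve $\kappa$.

**Proposition 4.2.** *Suppose that (1.1) holds for some $\lambda\in[0,\infty)$. Then $\|\mu_tQ_s-e^{-\lambda s}\mu_t\|\to0$ as $t\to\infty$, for every $s>0$.*

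*Proof.* By the semigroup property, we may assume $s\le1$. Put $\Lambda=\lambda+1$ and $A=4e^{2\Lambda}$. By (B), choose $c\in(0,1)$ such that
$$\sup_x\int_1^2Q_t(x,(0,c))\,dt\le1/A .$$
Take $T$, $\epsilon$ and $\beta_n$ from (D) with $L=1$, and write $\beta^x=\beta_{\max\{1,\lfloor x\rfloor\}}$. Then $Q_T(x,\cdot)$ and $Q_{T+s}(x,\cdot)$ both dominate $\epsilon\beta^x$ when $x\ge c$.

*Step 1: sampling at random times.* We construct a chain $(Y_n,\tau_n)$, with $Y_0\sim\mu$ and $\tau_0=0$, stopped when $Y_n=\partial$. From $Y_n=x$ it makes a step of duration $d=\tau_{n+1}-\tau_n$ as follows. Any missing mass is sent to $\partial$.

- If $x<c$, then $d$ is uniform on $[1,2]$ and $Y_{n+1}\sim Q_d(x,\cdot)$.
- If $x\ge c$, then $d=T+\xi s$, where $\xi\in\{0,1\}$ is a fair coin. With probability $\epsilon$ the step is *neutral*, and $Y_{n+1}\sim\beta^x$ independently of $\xi$. Otherwise, $Y_{n+1}\sim(Q_d(x,\cdot)-\epsilon\beta^x)/(1-\epsilon)$.

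In both cases $Y_{n+1}$ has law $Q_d(x,\cdot)$ given $d$. Let $F_x$ be the law of $d$. Define
$$Z_v(x,\cdot)=F_x((v,\infty))\,Q_v(x,\cdot)\quad\text{for }v\ge0,$$
and let $Z_v(x,\cdot)=0$ if $v<0$ or $x=\partial$. Note that $Z_v=0$ for $v\ge T^*:=T+2$. The semigroup property gives
$$Q_t(x,\cdot)=Z_t(x,\cdot)+\int_{[0,t]}F_x(du)\,Q_uQ_{t-u}(x,\cdot).$$
Durations are bounded below, so iteration yields $\mu Q_t=\sum_n\mathbb E\,Z_{t-\tau_n}(Y_n,\cdot)$.

Among the first $n$ steps, let $j_n$ be the number which start in $[c,\infty)$, and let $k_n$ be the number which are neutral. Let $B_n$ be the number of neutral steps with $\xi=1$, and put $\tau_n^*=\tau_n-sB_n$.

The coins used in neutral steps do not affect $(Y_n,j_n,k_n,\tau_n^*)$. Given these variables, $B_n$ is therefore binomial with parameters $k_n$ and $\frac12$. Write $b(k,i)=2^{-k}\binom ki$, which is zero unless $0\le i\le k$. Then
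$$\begin{aligned}\mu Q_t&=\sum_{n\ge0}\sum_{i\in\mathbb Z}\mathbb E\big[b(k_n,i)\,Z_{t-\tau_n^*-is}(Y_n,\cdot)\big],\\ \mu Q_{t+s}&=\sum_{n\ge0}\sum_{i\in\mathbb Z}\mathbb E\big[b(k_n,i+1)\,Z_{t-\tau_n^*-is}(Y_n,\cdot)\big].\end{aligned}\tag{4.2}$$

*Step 2: comparing the two sums.* Let $p_\theta=e^{\theta s}/(1+e^{\theta s})$ and $p=p_\lambda$, so that $(1-p)/p=e^{-\lambda s}$. Fix a small $\delta>0$. A constant $\alpha_1>0$, not depending on $\delta$, will be chosen in Step 3.

Call $(k,i)$ *good* if $k\ge\alpha_1t$ and $|i-pk|\le2\delta k$. For good pairs and large $t$,
$$\frac{b(k,i+1)}{b(k,i)}=\frac{k-i}{i+1}=e^{-\lambda s}+O(\delta).$$
If $(k,i)$ is not good and $t$ is large, then either $k<\alpha_1t$, or both $i$ and $i+1$ differ from $pk$ by more than $\delta k$. Thus (4.2) gives
$$\|\mu Q_{t+s}-e^{-\lambda s}\mu Q_t\|\le O(\delta)\,\mathbb P_\mu(\zeta>t)+2\mathcal E(t), \tag{4.3}$$
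where
$$\mathcal E(t)=\sum_n\mathbb P\big(Y_n\ne\partial,\ t-T^*\le\tau_n\le t+1,\ \text{and }k_n<\alpha_1t\text{ or }|B_n-pk_n|>\delta k_n\big).$$
Only $O(t)$ values of $n$ contribute to this sum.

*Step 3: the error term.* We show that $\mathcal E(t)=O(e^{-\lambda't})$ for some $\lambda'>\lambda$, by splitting it into three parts.

(a) *Few steps start in $[c,\infty)$.* Let $f=A$ on $(0,c)$ and $f=1$ on $[c,\infty)$. Put $w=e^{-\Lambda(T+1)}/(2A)$. For a step from $x<c$,
$$\mathbb E[e^{\Lambda d}f(Y_1)]\le2e^{2\Lambda}=f(x)/2 .$$
For a step from $x\ge c$,
$$w\,\mathbb E[e^{\Lambda d}f(Y_1)]\le\tfrac12=f(x)/2 .$$
Hence $\mathbb E[e^{\Lambda\tau_n}w^{j_n};Y_n\ne\partial]\le A2^{-n}$. Define $\alpha_2>0$ by $w^{-\alpha_2}=e^{1/2}$. By Markov's inequality, the part of $\mathcal E(t)$ on which $j_n\le\alpha_2t$ is $O(e^{-(\lambda+1/2)t})$.

(b) *Many such steps, but few neutral ones.* If $\lambda>0$, take $\theta\in(0,\lambda)$ and $h(x)=\mathbb E_xe^{\theta\zeta}$. If $\lambda=0$, take $\theta=0$ and $h=1$. In either case $h\ge1$ and $e^{\theta u}Q_uh\le h$. Also $\mu h<\infty$, by (1.1).

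By (H), there is a constant $C\ge1$, independent of $\theta$, such that $\beta^xh\ge h(x)/C$ for $x\ge c$. Put $\rho=1-\epsilon/(2C)$. For a step from $x\ge c$,
$$\mathbb E\big[e^{\theta d}h(Y_1)2^{-k_1}\big]\le h(x)-\tfrac12\epsilon\,\beta^xh\le\rho\,h(x).$$
For a step from $x<c$, the same expectation is at most $h(x)$. Hence
$$\mathbb E\big[e^{\theta\tau_n}2^{-k_n}\rho^{-j_n};\,Y_n\ne\partial\big]\le\mu h .$$
Define $\alpha_1>0$ by $2^{\alpha_1}=\rho^{-\alpha_2/2}$. The part of $\mathcal E(t)$ on which $j_n>\alpha_2t$ and $k_n<\alpha_1t$ is then $O(t\,e^{-\theta t}\rho^{\alpha_2t/2})$.

(c) *Many neutral steps, with atypical coins.* Take $\theta$ as in (b), with $|p_\theta-p|\le\delta/2$. Condition on $(Y_n,k_n,\tau_n^*)$. Weighting by $e^{\theta\tau_n}$ turns the law of $B_n$ into the binomial law with parameters $k_n$ and $p_\theta$. By Hoeffding's inequality,
$$\mathbb E\big[e^{\theta\tau_n};\,Y_n\ne\partial,\ k_n\ge\alpha_1t,\ |B_n-pk_n|>\delta k_n\big]\le2e^{-\alpha_1\delta^2t/2}\,\mathbb E[e^{\theta\tau_n};Y_n\ne\partial].$$
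The last expectation is at most $\mu h$. The remaining part of $\mathcal E(t)$ is therefore $O(t\,e^{-\theta t}e^{-\alpha_1\delta^2t/2})$.

The constants $\rho$, $\alpha_1$ and $\alpha_2$ do not depend on $\theta$. Taking $\theta$ close enough to $\lambda$ proves the claim of this step.

By (1.1), it follows that $\mathcal E(t)=o(\mathbb P_\mu(\zeta>t))$. Divide (4.3) by $\mathbb P_\mu(\zeta>t)$, let $t\to\infty$, and then let $\delta\downarrow0$. ∎

## 5. Long-term behaviour of the killed process

*Proof of Theorem 1.1.* (i) A quasi-stationary distribution with rate $\lambda$ gives a constant asymptotically $\lambda$-invariant sequence. Lemma 3.2 therefore shows that $\lambda\le\lambda_0$ is necessary.

Suppose that $\kappa<\lambda\le\lambda_0$, and use the notation of Section 2. Iterating (2.1) gives $Q_k1(x)\ge\varrho^k$ for $x>kL$. For such $x$ and for $\theta\ge\theta_0$,
$$\phi_\theta(x)\ge e^{\theta_0(k-1)}\varrho^k,$$
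and the right side tends to infinity with $k$. Let $x_n\to\infty$ and $\theta_n\uparrow\lambda$, with $\theta_n<\lambda$. By Lemma 2.1, the measures $G_{\theta_n}(x_n,\cdot)/\phi_{\theta_n}(x_n)$ are asymptotically $\lambda$-invariant. Proposition 3.4 now gives existence, uniqueness and the formula for $\nu_\lambda$.

(ii) Assume (1.1). By Proposition 4.2, $(\mu_{t_n})$ is asymptotically $\lambda$-invariant whenever $t_n\to\infty$. By Proposition 3.4, $\mu_t\to\nu_\lambda$.

Conversely, if $\mu_t\to\nu_\lambda$, then
$$\frac{\mathbb P_\mu(\zeta>t+1)}{\mathbb P_\mu(\zeta>t)}=\mu_tQ_11\to e^{-\lambda},$$
and (1.1) follows.

(iii) By Lemma 4.1, (1.1) holds with $\lambda=\lambda_0$ exactly when $\limsup_t t^{-1}\log\mathbb P_\mu(\zeta>t)\le-\lambda_0$. This is equivalent to the stated moment condition. The condition holds when $\mu$ has bounded support, because $\phi_\theta$ is bounded on bounded sets for $\theta<\lambda_0$. Now apply (ii).

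(iv) By Lemma 4.1, (1.1) holds with $\lambda=0$. Proposition 4.2 then gives $\mu_t(1-Q_s1)\to0$ for every $s$.

Fix $c\in(0,1)$ and $M\ge1$, and apply (D) with $L=M$. Choose $s$ with $\beta_1Q_s1<1$. On $[c,M]$,
$$1-Q_{T+s}1\ge\epsilon\,\beta_1(1-Q_s1)>0,$$
so $\mu_t([c,M])\to0$. As in (3.1), we also have
$$\limsup_t\mu_t((0,c))\le\sup_x\int_0^1Q_u(x,(0,c))\,du .$$
By (B), the right side tends to zero with $c$. ∎

We finish by showing that $\kappa$ is the correct threshold for uniqueness.

**Proposition 5.1.** *For every $\lambda\in(0,1)$, there is a chain as in Corollary 1.2(a), with $\kappa=1$ and $\lambda_0\ge4$, which has uncountably many quasi-stationary distributions with rate $\lambda$.*

*Proof.* Put $a=1-\lambda$, and consider the generator
$$\mathcal Lf(n)=f(n+1)+9f(n-1)+f(\lfloor an\rfloor)-11f(n),\qquad n\ge1,$$
with the convention $f(0)=0$. Long jumps occur at rate one, so $\kappa=1$.

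The function $F(n)=3^n$, $n\ge1$, satisfies $\mathcal LF\le-4F$. Hence $Q_tF\le e^{-4t}F$ and $\lambda_0\ge4$. Dynkin's formula then gives
$$f=-G_\lambda(\mathcal L+\lambda)f\qquad\text{whenever }|f(n)|\le n .$$
For $f(n)=n$, the function $(\mathcal L+\lambda)f$ takes values in $[-9,-8]$. It follows that $n/9\le\phi_\lambda(n)\le n/8$.

By Lemma 2.1, the measures $\pi_n=G_\lambda(n,\cdot)/\phi_\lambda(n)$ are asymptotically $\lambda$-invariant. For each $M$, we have $Q_1(y,(M,\infty))\to1$ as $y\to\infty$. Thus $\ell=\lim_M\limsup_n\pi_n((M,\infty))$ satisfies $\ell\le e^{-\lambda}\ell$, and so $\ell=0$. The sequence $(\pi_n)$ is therefore relatively compact in total variation. Each of its limit points is quasi-stationary with rate $\lambda$.

Now let $\omega=2\pi/\log(1/a)$ and $f(x)=x^{1+i\omega}$. This function is Lipschitz on $[0,\infty)$ and satisfies $f(ax)=af(x)$. Hence $g=-(\mathcal L+\lambda)f$ is bounded, and
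$$\pi_ng=\frac n{\phi_\lambda(n)}\,n^{i\omega}.$$
Every point $z$ of the unit circle is a limit point of $n^{i\omega}$. So for each such $z$ there is a limit point $\nu$ of $(\pi_n)$ with $\nu g\in[8,9]\,z$. Different values of $z$ give different measures. ∎

## Appendix A. Checking the assumptions

If $\mathbb P_x(\zeta>t)$ is non-decreasing in $x$, then (H) follows from (D). Indeed, with $n=\lceil y\rceil$ we have $\phi_\theta(x)\ge\epsilon\beta_n\phi_\theta\ge\epsilon\phi_\theta(y)$.

Without monotonicity, one can use hitting times of points, as in [18]. Let $H_y$ be the hitting time of $y$, and consider the conditions
$$\inf\{\mathbb P_x(H_y<\zeta):x,y\ge c,\ |x-y|\le L\}>0\quad\text{for all }c,L>0, \tag{A.1}$$
$$e(c):=\sup_{x<c}\mathbb E_x[H_c\wedge\zeta]\to0\quad\text{as }c\downarrow0. \tag{A.2}$$

**Lemma A.1.** *Let $V$ be a right-continuous strong Markov process.*

*(i) If (A.1) holds without the restriction $y\ge c$, then (H) holds.*

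*(ii) If $E=(0,\infty)$, $V$ has no positive jumps, and (A.1) and (A.2) hold, then (B) and (H) hold.*

*Proof.* The strong Markov property gives $\phi_\theta(x)\ge\mathbb P_x(H_y<\zeta)\phi_\theta(y)$. This proves (i). In (ii), it proves (H) for $y$ bounded away from zero.

Choose $c'\le c$ with $\Lambda e(c')\le\frac12$. By Khas'minskii's lemma, $\mathbb E_ye^{\Lambda(H_{c'}\wedge\zeta)}\le2$ for $y<c'$. For these $y$ and for $\theta\le\Lambda$,
$$\phi_\theta(y)\le\Lambda^{-1}+2\phi_\theta(c').$$
Since $\phi_\theta(c')\ge\mathbb E_{c'}\zeta>0$, (H) follows.

For (B), let $R=\int_0^\infty e^{-t}Q_t\,dt$ and $c<c'$. Apply the strong Markov property on entering $(0,c]$, and then at $H_{c'}$. This gives
$$\sup_xR(x,(0,c))\le e(c')+R(c',(0,c)).$$
Let $c\downarrow0$, and then $c'\downarrow0$. ∎

*Proof of Corollary 1.2.* Let $q$ be a bound for $\mathtt k(x)+\Pi(x,\mathbb R)$. We realise the jumps and the killing by thinning a Poisson process of rate $q$.

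In case (a), (B) is void. A nearest-neighbour path of length at most $L$ is followed with probability bounded below. This gives (D), with $T=1$ and $\beta_n=\delta_n$, and also the hypothesis of Lemma A.1(i).

In case (b), with probability $e^{-qt}$ there is no Poisson point before time $t$, and $V$ is then the diffusion. On any interval of bounded length, the scale and speed densities of the diffusion can be normalised to lie between two positive constants. These constants do not depend on the location of the interval.

Let $x\ge c$, $y>0$ and $|x-y|\le L$. Use the interval $(y,x+1)$ if $y<x$, and $(x-c,y)$ if $y>x$. The diffusion leaves this interval through $y$ with probability bounded below, and its mean exit time is bounded above. So Lemma A.1(i) applies.

If the speed measure is used as the space coordinate, the generator takes the form $(Af')'$, with $A$ measurable and between two positive constants. Aronson's estimates [1] bound the Dirichlet heat kernel of such an operator from below, for $t\in[1,2]$ and at points away from the ends of the interval. The bound depends only on the constants, the length of the interval and the distance to its ends. Applied to $(\max\{0,n-L-1\},\,n+L+2)$, it gives (D) with $T=1$ and $\beta_n$ uniform on $[n,n+1]$.

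Extend the coefficients to $\mathbb R$. The resolvent density of the diffusion with respect to its speed measure is continuous, and is maximal in the starting point on the diagonal. The mean time spent in $(0,c)$ during one unit of time therefore tends to zero with $c$, uniformly in the starting point. Up to time one, $V$ consists on average of at most $1+q$ diffusion pieces. This proves (B).

It remains to bound $\kappa$ in both cases. Given $\kappa'>\kappa^*$, choose $L_0$ such that, above level $L_0$, killing and jumps smaller than $-L_0$ occur at total rate at most $\kappa'$. Until one of these events occurs, the downward displacement during $[0,1]$ is at most $L_0$ times a Poisson variable, plus the diffusive displacement. This bound is tight, uniformly in the starting point. Hence $\kappa\le\kappa'$.

Finally, $\mathbb P_x(\zeta<\infty)>0$ for all $x$ in both cases. The stated equivalence follows from Theorem 1.1(iii) and (iv). ∎

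**Refracted Lévy processes.** Consider the process of [18], under the assumptions (W), (R) and (A1)–(A5) made there, and translate the killing barrier to $0$. Above the refraction level, it behaves as a spectrally negative Lévy process $X$ with Laplace exponent $\psi_X$, killed at rate $q_X$. Hence $\kappa=q_X$. Near $0$, it behaves as a Lévy process which leaves its starting point at once, so (A.2) holds.

On compact sets, (A.1) is established in the proof of [18, Theorem 5.2(iii)]. The minorisation in (D), for each fixed $n$, is [18, Lemma 3.8]. For windows lying above the refraction level, those arguments involve only $X$, so the constants are invariant under translation. Together with Lemma A.1(ii), this shows that Theorem 1.1 applies.

The main theorem of [18] assumes $\sigma(b)<q_X-\inf\psi_X$, where $\sigma(b)$ is the critical rate defined there. When this inequality fails, [18, Proposition 3.9(i)] gives $\lambda_0\ge q_X-\inf\psi_X$, which exceeds $\kappa$ by (R). Theorem 1.1(iii) therefore supplies the Yaglom limit in the remaining case.
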